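# A short proof of the sibling theorem for countable cographs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Pouzet and Woodrow proved that a countable cograph has one or infinitely many siblings. We give a short proof, which includes their connected version and their description of the cographs with one sibling. The only outside result used is that countable cographs are well-quasi-ordered. One further lemma shows, without the continuum hypothesis, that the number of siblings is $1$, $\aleph_0$ or $2^{\aleph_0}$.

## 1. Introduction

Graphs are simple, and countable includes finite. A *cograph* is a graph with no induced four-vertex path. Write $G\le H$ if $G$ embeds in $H$ as an induced subgraph. Two graphs are *siblings* if each embeds in the other. We count siblings up to isomorphism and write $\operatorname{sib}(G)$ for their number.

Two vertices are *twins* if exchanging them, while fixing all other vertices, is an automorphism. This is an equivalence relation, and adjacency of distinct vertices depends only on their classes. Thus a graph has finitely many twin classes exactly when it is a finite lexicographic sum of cliques and independent sets.

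**Theorem 1.** *Let $G$ be a countable cograph. If $G$ has finitely many twin classes, then $\operatorname{sib}(G)=1$. Otherwise $\operatorname{sib}(G)$ is infinite. If $G$ is connected, it has exactly $\operatorname{sib}(G)$ connected siblings.*

This contains the three main theorems of Hahn, Pouzet and Woodrow [6, Theorems 1.3, 1.7 and 1.8].

### Previous work

Thomassé conjectured that every countable relation has $1$, $\aleph_0$ or $2^{\aleph_0}$ siblings. This fails in general [3]. It holds for chains [7], for direct sums of chains [2], and for structures in a finite relational language that are universal for their age [4]. For cographs, the best result I know is the dichotomy of [6]. Abdi [1] adapted its method to $N$-free orders.

The proof in [6] uses infinite modular decomposition trees, Thomassé's theorem that countable cographs are better-quasi-ordered, and Laver's theorem on chains labelled by a better-quasi-order. Its hardest step codes a binary sequence by inserting small graphs into a labelled chain. To make the code recognisable, it first alters the existing labels that could be mistaken for code. Showing that the result is still a sibling takes a structure theory of indecomposable labelled chains and a doubling lemma for them.

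### What is new

We also insert small graphs into a labelled chain, but we leave the existing labels alone. We put the code in an interval of type $\omega$ or $\omega^*$ (the reverse of $\omega$) and mark its starting point. A countable chain has only countably many points that could be marked, so forgetting the mark costs nothing.

This removes Laver's theorem, better-quasi-orders, indecomposable chains and the doubling lemma from the argument. We also read the chain directly from the neighbourhood of one vertex, so no modular decomposition is needed. Thomassé's theorem remains, but only in its weaker, well-quasi-order form.

The proof of Theorem 1 is complete at the end of Section 4. Section 5 then proves the trichotomy left open in [6, Section 5]. Write $\oplus$ for disjoint union, $\vee$ for complete join, and $\omega F$ for the disjoint union of $\aleph_0$ copies of $F$. Let $\mathcal C$ be the class of graphs obtainable from the graphs $F$ and $\omega F$, for finite cographs $F$, by finitely many complementations and disjoint unions of two graphs.

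**Theorem 2.** *Let $G$ be a countable cograph with infinitely many twin classes. Then $\operatorname{sib}(G)=\aleph_0$ if $G\in\mathcal C$, and $\operatorname{sib}(G)=2^{\aleph_0}$ otherwise.*

To my knowledge, Theorem 2 is new.

Labelled chains, coding by insertion, and the induction on components all appear in [6]. The case division in Lemma 4 goes back to Dushnik and Miller [5]. Marking points and then forgetting them is a standard device, used for siblings in [4]. The construction at the end of Section 5 has close relatives in [2, 6, 9].

### Tools

We use the following theorem of Thomassé [8].

**(W)** *Every infinite sequence of countable cographs has an infinite subsequence $H_0\le H_1\le\cdots$.*

Thomassé states this for countable series-parallel, or $N$-free, orders. The graph form, also used in [6], follows because cographs are the comparability graphs of these orders. By (W), every nonempty class of countable cographs has a *minimal* member $G$: any member that embeds in $G$ is a sibling of $G$.

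We also use a counting observation.

**(M)** *If $2^{\aleph_0}$ countable structures, each with one marked point, are pairwise non-isomorphic, then the unmarked structures have $2^{\aleph_0}$ isomorphism types.*

Indeed, each unmarked type gives only countably many marked types.

Finally, complementation preserves cographs, embeddability, twin classes and the number of siblings.

## 2. The word at a vertex

A *letter* is a pair $(H,c)$, where $H$ is a nonempty countable cograph and $c\in\{0,1\}$ is its *colour*. Its *size* is $|V(H)|$. A *word* is a family $w=(H_i,c_i)_{i\in I}$ of letters indexed by a countable linear order $I$ of *positions*. It is *reduced* if between any two positions of the same colour there is a position of the other colour. An isomorphism of words is an order isomorphism that preserves colours and the isomorphism types of the graphs.

The *sum* $\Sigma w$ is obtained from the disjoint union of the $H_i$ by adding all edges between $H_i$ and $H_j$ whenever $i<j$ and $c_i=1$. We give the vertices of $H_i$ the colour $c_i$.

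Write $e(x,y)=1$ if $xy$ is an edge, and $e(x,y)=0$ otherwise.

**Lemma 3.** *Let $v$ be a vertex of a countable cograph $G$, and colour $G-v$ by $c(x)=e(x,v)$. This coloured graph is the sum of a reduced word. Moreover, every reduced word is determined up to isomorphism by its coloured sum.*

We call this word the *word of $G$ at $v$*.

*Proof.* For $x,y$ of different colours, write $x\to y$ if $e(x,y)=c(x)$. Exactly one of $x\to y$ and $y\to x$ holds. For any $x,y\neq v$, write $x\prec y$ if either $x\to y$, or $x\to z\to y$ for some $z$. We claim that
$$x\prec y\quad\Longrightarrow\quad e(x,y)=c(x).\tag{1}$$
Only the case $x\to z\to y$ needs proof. Complementing $G$ exchanges the colours and preserves the arrows, so assume $c(x)=c(y)=1$. Then $zx,xv,vy$ are edges and $zv,zy$ are not. The path $zxvy$ cannot be induced, so $xy$ is an edge. This proves (1).

There is no cycle $a\to b\to a'\to b'\to a$. Indeed, we may start such a cycle with $c(a)=1$, and then (1) makes $baa'b'$ an induced path.

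Put $P(x)=\{z:z\to x\}$. For $x,y$ of the same colour, $x\prec y$ means $P(y)\not\subseteq P(x)$. By the last paragraph, $x\prec y$ and $y\prec x$ cannot both hold. So for such vertices, $x\prec y$ is equivalent to $P(x)\subsetneq P(y)$.

Group the vertices into *layers* according to the pair $(c(x),P(x))$. Vertices in one layer have the same incoming and outgoing arrows. Hence $\prec$ is well defined on layers, and of two distinct layers exactly one precedes the other.

Suppose $x\prec y\prec z\prec x$. The three colours are not all equal, since strict inclusion has no cycles. So we may assume $c(x)=c(y)\ne c(z)$. Then $y\to z\to x$ gives $y\prec x$, a contradiction. Thus $\prec$ linearly orders the layers. They form a word whose sum is $G-v$ by (1), and which is reduced by the definition of $\prec$.

For uniqueness, note that the definition of $\prec$ uses only the coloured graph. In the sum of any reduced word, vertices $x\in H_i$ and $y\in H_j$ satisfy $x\prec y$ exactly when $i<j$. This recovers the letters and their order. ∎

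## 3. Infinite words give continuum many siblings

**Lemma 4.** *Let $w$ be a reduced word with infinitely many positions. By inserting letters of size at most two into $w$, one can obtain $2^{\aleph_0}$ pairwise non-isomorphic reduced words whose sums embed in $\Sigma w$, preserving colours. If $w$ has order type $\omega$, so do these words.*

*Proof.* Say that $(H',c')$ *dominates* $(H,c)$ if $H\le H'$ and $c=c'$. For an interval $J$ of positions, let $D(J)$ be the set of letters, up to isomorphism, that are dominated by a letter in $J$.

There is no infinite sequence $D(J_0)\supsetneq D(J_1)\supsetneq\cdots$. Otherwise, choose $a_n\in D(J_n)\setminus D(J_{n+1})$. Then no $a_n$ dominates an earlier term, and a subsequence of constant colour contradicts (W).

So among the infinite intervals we can choose $J$ with $D=D(J)$ minimal under inclusion. Then
$$\text{every letter of $D$ is dominated in every infinite subinterval of $J$.}\tag{2}$$

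For $k\in\{1,2\}$, define the letters $E(k,1)=(K_k,1)$ and $E(k,0)=(\overline{K_k},0)$. Since $w$ is reduced, both colours occur in $J$, so $E(1,0),E(1,1)\in D$.

For each $s\in\{1,2\}^{\mathbb N}$ we shall form a word $w_s$ by inserting such letters immediately after positions of $J$. Each affected position becomes a reduced block that begins and ends with its original colour, so $w_s$ is reduced.

Let $u_s$ be the part of $w_s$ consisting of $J$ and the insertions, with each inserted $E(2,c)$ split into two consecutive letters $E(1,c)$. Splitting does not change the sum, and all letters of $u_s$ belong to $D$. To embed $\Sigma w_s$ in $\Sigma w$, it suffices to *place* $u_s$ in $J$. By this we mean finding a strictly increasing map into $J$ that sends each letter to one dominating it. Outside $J$ we use the identity.

*Case 1: $J$ has a subinterval of type $\omega$ or $\omega^*$.* Replace $J$ by this subinterval; $D$ is unchanged. List its positions as $j_0,j_1,\dots$, starting from its endpoint. Immediately after $j_n$, whose colour is $c$ say, insert
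$$E(s_n,1-c),\quad E(1,c).$$
The word $u_s$ has the same order type as $J$. By (2), every letter of $D$ is dominated at $j_n$ for arbitrarily large $n$. So we can place $u_s$ in $J$ greedily, starting from its endpoint.

Mark the first letter inserted after $j_0$. Moving from the mark in steps of three, upwards for $\omega$ and downwards for $\omega^*$, we read the sizes $s_0,s_1,\dots$.

*Case 2: $J$ has no such subinterval.* Then every infinite subinterval $K$ of $J$ splits into two infinite intervals. Otherwise each position of $K$ has finitely many predecessors or finitely many successors in $K$. One of these two kinds of position occurs infinitely often, and the positions of that kind form an interval of type $\omega$ or $\omega^*$.

Split $K$ into three infinite intervals and apply (2) to the middle one. This shows that any letter of $D$ is dominated at a position having infinitely many positions of $K$ on each side. Hence *every* word with letters in $D$ can be placed in $J$: enumerate its positions and place them one at a time, keeping all gaps infinite, including the two outer gaps.

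Now choose one position of $J$, of colour $c$. Immediately after it, insert the following word of type $\omega+1$:
$$E(s_0,1-c),\ E(s_1,c),\ E(s_2,1-c),\ \dots\ ;\ E(1,c).$$
Mark the first inserted letter. Moving upwards from the mark in steps of one, we read the sizes $s_0,s_1,\dots$.

In either case the marked words $w_s$ are pairwise non-isomorphic, so (M) gives $2^{\aleph_0}$ unmarked types. If $w$ has type $\omega$, then Case 1 applies and each $w_s$ has type $\omega$. ∎

**Corollary 5.** *Let $G$ be an infinite countable cograph with $\operatorname{sib}(G)<2^{\aleph_0}$. Then its word at every vertex has finitely many positions, and $G$ or $\overline G$ is disconnected.*

*Proof.* Suppose that the word at $v$ has infinitely many positions. For each word given by Lemma 4, take its sum and add $v$, adjacent to the vertices of colour $1$. The resulting graphs are siblings of $G$. With $v$ marked, they are pairwise non-isomorphic by Lemma 3. By (M), this contradicts $\operatorname{sib}(G)<2^{\aleph_0}$.

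So the word at $v$ has finitely many positions, and in particular a first letter. The vertices of that letter are either all adjacent to every remaining vertex of $G$, including $v$, or all adjacent to none. ∎

## 4. Proof of Theorem 1

**Lemma 6.** *Let $H$ be a nonempty connected countable cograph.*

(a) *If $H$ has a disconnected sibling, then $H\oplus K_1\le H$ and $H\vee K_1\le H$, and $\operatorname{sib}(H)$ is infinite.*

(b) *$H$ has exactly $\operatorname{sib}(H)$ connected siblings.*

*Proof.* (a) A copy of $H$ in a disconnected sibling lies in one component, so $H\oplus K_1\le H$. The graphs $H\oplus\overline{K_n}$ are therefore siblings of $H$, and they have different numbers of components.

Choose in $H$ a copy $A$ of $H$ and a vertex $x\notin A$ with no neighbour in $A$. Shortest paths are induced, so some neighbour $y$ of $x$ has a neighbour in $A$. Suppose that $y$ also has a non-neighbour in $A$. Since $A$ is connected, it has an edge $zz'$ with $y$ adjacent to $z$ but not to $z'$. Then $xyzz'$ is an induced path, which is impossible. Hence $y$ is adjacent to all of $A$, and $H\vee K_1\le H$.

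(b) We may assume that some sibling is disconnected. By (a), the map $X\mapsto(X\oplus K_1)\vee K_1$ sends siblings of $H$ to connected siblings. It is injective on isomorphism types: to recover $X$, delete the unique vertex adjacent to all others, and then delete any isolated vertex. ∎

Lemma 6(b) is the last assertion of Theorem 1. We now prove the other two.

**Finitely many twin classes.** Every sibling of $G$ is isomorphic to an induced subgraph $G[X]$, where $X$ contains the image of a self-embedding $f$ of $G$. If $f(x)$ and $f(y)$ are twins, so are $x$ and $y$. Thus no twin class meets the images of two different classes. As there are finitely many classes, $f$ induces a permutation of them, and some positive power of $f$ maps each class $C$ into itself. Hence $|X\cap C|=|C|$. Any bijections $C\to X\cap C$ now combine to an isomorphism $G\to G[X]$.

**Infinitely many twin classes.** Suppose that some countable cograph has infinitely many twin classes but finitely many siblings, and choose a minimal one, $G$. Its complement is also a minimal counterexample. By Corollary 5, we may therefore assume that $G$ is disconnected. Call a component *nontrivial* if it has an edge.

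Suppose first that $G$ has infinitely many nontrivial components. By (W), there are distinct ones with $H_0\le H_1\le\cdots$. Let $G^\circ$ be $G$ without its isolated vertices. Embed each $H_n$ in $H_{2n}$ and fix the other components. This leaves infinitely many components unused, so
$$G^\circ\le G\le G^\circ\oplus\omega K_1\le G^\circ.$$
For every $n$, the graph $G^\circ\oplus\overline{K_n}$ is thus a sibling of $G$ with exactly $n$ isolated vertices. This is a contradiction.

So $G$ has finitely many nontrivial components. All isolated vertices are twins, and twins in a component are twins in $G$. Hence some component $H$ has infinitely many twin classes. Then $\operatorname{sib}(H)$ is infinite: by minimality if $G\not\le H$, and by Lemma 6(a) if $G\le H$.

By Lemma 6(b), $H$ has infinitely many connected siblings. Replacing $H$ by any of them gives a sibling of $G$. Each resulting graph has finitely many nontrivial components, so its isomorphism type arises from only finitely many of these replacements. Hence $\operatorname{sib}(G)$ is infinite, again a contradiction. This proves Theorem 1. ∎

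## 5. The exact number of siblings

Together with Lemma 6(a), the next lemma proves the statement singled out in [6, Section 5] as the missing step: a countable connected cograph $G$ with $G\oplus K_1\le G$ has $2^{\aleph_0}$ siblings.

**Lemma 7.** *If a countable cograph $G$ satisfies $G\oplus K_1\le G$ and $G\vee K_1\le G$, then $\operatorname{sib}(G)=2^{\aleph_0}$.*

*Proof.* The hypotheses imply that $G$ is infinite and contains every finite clique. There are only $2^{\aleph_0}$ countable graphs up to isomorphism, so suppose for a contradiction that $\operatorname{sib}(G)<2^{\aleph_0}$.

If $G\oplus G\le G$, choose self-embeddings $f,g$ with disjoint images and no edges between them. The images of the maps $f^ng$, for $n\ge0$, show that $\omega G\le G$. The graphs
$$(G\vee K_1)\oplus\bigoplus_{n\in S}K_n,\qquad S\subseteq\{1,2,\dots\},$$
are then siblings of $G$, and their finite components distinguish them. This contradiction shows that $G\oplus G\not\le G$. By complementation, also $G\vee G\not\le G$.

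Let $H$ be any sibling of $G$. By Corollary 5, one of $H$ and $\overline H$ is disconnected; the other is then connected. Suppose that $H$ is disconnected. Some component of $H$ contains a copy of $G$, because the connected graph $G\vee K_1$ embeds in $H$. Call this component $H^*$, and put $c(H)=0$. Since $G\oplus G\not\le G$, the rest $H-H^*$ contains no copy of $G$. In particular, $H^*$ is unique. If instead $\overline H$ is disconnected, define $H^*$ by the complementary construction and put $c(H)=1$.

In both cases $H^*$ is a sibling of $G$. So we can set $H_0=H$ and $H_{n+1}=H_n^*$, and form the word
$$W(H)=\bigl(H_n-H_{n+1},\,c(H_n)\bigr)_{n<\omega}.$$
Its isomorphism type depends only on that of $H$, and none of its letters contains a copy of $G$. Its colours alternate, because $H^*$ is connected when $c(H)=0$ and has connected complement when $c(H)=1$.

No vertex $v$ lies in every $H_n$. Otherwise, choose $x_n\in H_n-H_{n+1}$. In the notation of Lemma 3 we get $x_0\to x_1\to\cdots$, so the word of $H$ at $v$ has infinitely many positions. This contradicts Corollary 5. Therefore $H=\Sigma W(H)$.

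Apply Lemma 4 to $W(G)$. We get $2^{\aleph_0}$ pairwise non-isomorphic reduced words $u$ of type $\omega$ whose sums are siblings of $G$. The inserted letters have finite size, so no letter of $u$ contains a copy of $G$.

We claim that $W(\Sigma u)=u$. Let $(L,c)$ be the first letter of $u$, and let $T$ be the sum of the remaining letters. If $c=0$, then $\Sigma u=L\oplus T$, and $T$ is connected because the second letter has colour $1$. Since $G\not\le L$, we get $c(\Sigma u)=0$ and $(\Sigma u)^*=T$. The case $c=1$ is complementary. Repeating the argument with $T$ proves the claim by induction.

The graphs $\Sigma u$ are therefore pairwise non-isomorphic, a contradiction. ∎

*Proof of Theorem 2.* Each member of $\mathcal C$ has a finite description, so $\mathcal C$ has countably many isomorphism types. Note that $\mathcal C$ contains every countable cograph whose components have bounded finite size, since such components have only finitely many types. In particular, it contains all induced subgraphs of the generators $F$ and $\omega F$. By induction on the construction, $\mathcal C$ is closed under induced subgraphs. So a graph in $\mathcal C$ has at most $\aleph_0$ siblings, and Theorem 1 gives the first assertion.

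For the second, suppose that some countable cograph outside $\mathcal C$ has fewer than $2^{\aleph_0}$ siblings, and choose a minimal one, $G$. By Corollary 5 and complementation, we may assume that $G$ is disconnected.

Every component $H$ of $G$ has fewer than $2^{\aleph_0}$ siblings. Otherwise, by Lemma 6(b), we could replace $H$ by $2^{\aleph_0}$ different connected siblings. A countable graph has countably many components, so this would give $2^{\aleph_0}$ siblings of $G$.

By Lemmas 6(a) and 7, it follows that no component is a sibling of $G$. By minimality, all components belong to $\mathcal C$. For every $n$, infinitely many components have more than $n$ vertices, since otherwise $G$ would be a finite disjoint union of members of $\mathcal C$.

By (W), we can therefore choose distinct components $H_0\le H_1\le\cdots$ such that $H_n$ has more than $n$ vertices, possibly infinitely many. Let $N$ be the set of positive integers that are not the size of any $H_n$. Passing to a subsequence, we may assume that $N$ is infinite. For each $m\in N$, choose a connected induced subgraph $F_m$ of $H_m$ with $m$ vertices. Let $R$ be the union of the components of $G$ that embed in no $H_n$. For $S\subseteq N$, put
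$$G_S=R\oplus\bigoplus_{n<\omega}H_n\oplus\bigoplus_{m\in S}F_m.$$

If each of countably many graphs embeds in some $H_n$, then their disjoint union embeds greedily in $\bigoplus_n H_n$. Hence $G$ and every $G_S$ are siblings of $G_\varnothing$. Finally, for $m\in N$, the graph $G_S$ has a component isomorphic to $F_m$ exactly when $m\in S$. So $G$ has $2^{\aleph_0}$ siblings, a contradiction. ∎
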